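\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsrefs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\no}{\noindent}

\title[Curvature of the metric induced by the Robin function]{A short proof of
the boundary curvature theorem for the metric induced by the Robin function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Robin function $\La$ of a smoothly bounded strongly pseudoconvex domain
$D \subset \C^n$, $n>1$, gives a K\"ahler metric with potential $\log(-\La)$.
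D.~Borah proved that its holomorphic sectional curvature along normal directions
tends to $-1/(n-1)$ at the boundary. We give a short proof of this theorem, which
yields the same limit uniformly in all directions. The main step, a consequence of
the Dirichlet principle, is that the derivatives of $\La$ along vector fields
tangent to $\pa D$ grow no faster than $\La$ itself. Borah's theorems on closed
geodesics and on $L^2$-cohomology are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

\no Throughout, $D$ is a bounded domain in $\C^n \approx \R^{2n}$, $n \geq 2$, with
$C^\infty$-smooth boundary. For $p \in D$ put $\Ga_p(z) = |z-p|^{2-2n}$, and let
$H_p$ be the harmonic function on $D$ with boundary values $\Ga_p$. The Green
function and the Robin function of $D$ are
\[
G(z,p) = \Ga_p(z) - H_p(z) \quad \text{and} \quad \La(p) = -H_p(p).
\]
The function $\La$ is negative and real analytic \cite{Y}. Levenberg and Yamaguchi
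\cite{LY} showed that when $D$ is pseudoconvex the form
\[
ds^2 = \sum_{i,j=1}^n g_{i \ov j} \, dz_i \otimes d\ov z_j, \qquad
g_{i \ov j} = \frac{\pa^2 \log(-\La)}{\pa z_i \pa \ov z_j},
\]
is positive definite. It is known as the $\La$-metric. With summation over repeated
indices, its holomorphic sectional curvature at $z$ along $v \neq 0$ is
\begin{equation}\label{curv}
R(z,v) = \frac{R_{i \ov j k \ov l}\, v^i \ov v^j v^k \ov v^l}
{(g_{i \ov j}\, v^i \ov v^j)^2}, \qquad
R_{i \ov j k \ov l} = -\frac{\pa^2 g_{i \ov j}}{\pa z_k \pa \ov z_l}
+ g^{a \ov b}\, \frac{\pa g_{i \ov b}}{\pa z_k}\,
\frac{\pa g_{a \ov j}}{\pa \ov z_l}.
\end{equation}

\medskip

For $z$ near $\pa D$, let $v_N(z)$ be the component of $v$ along the complex normal
at the boundary point closest to $z$. Borah and Verma \cite{BV} proved that on a
strongly pseudoconvex domain $R(z, v_N(z)) \to -1/(n-1)$ as $z$ tends to
$z_0 \in \pa D$ along the inner normal. Borah \cite{B}*{Theorem 1.1} obtained this
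limit for an arbitrary approach $z \to z_0$. His theorem is the case $v = v_N(z)$ of
the following result.

\begin{thm}\label{main}
Let $D \subset \C^n$ be a bounded domain with $C^\infty$-smooth boundary, and let
$z_0 \in \pa D$ be a strongly pseudoconvex point. Then $ds^2$ is positive definite
at all points of $D$ close to $z_0$, and
\[
\lim_{D \ni z \to z_0} R(z,v) = -\frac{1}{n-1}
\]
uniformly in $v \in \C^n \setminus \{0\}$.
\end{thm}

\no The statement for all directions was anticipated in the introduction of
\cite{BV}. We do not know of an earlier proof of it.

\medskip

Let us describe the difficulty. The dilations used in \cite{BV} and \cite{B}
preserve harmonic functions, but they turn $D$ into a half space, on which $ds^2$
degenerates. Control of the inverse matrix $g^{a \ov b}$ in \eqref{curv} is then
lost. In \cite{B} it is regained from the theorem of \cite{LY} that the normalised
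Robin function is $C^2$ up to the boundary. The variation formulae and estimates
behind that theorem are reworked for sequences of domains, and a further argument
handles the third derivatives; see also \cite{B3}. The anisotropic dilations of
Pinchuk \cite{P} have a nondegenerate limit, but they do not preserve harmonic
functions. We apply them to the function $\log(-\La)$ alone, and not to the
Dirichlet problem. The compactness needed for this comes from the following
estimate, which requires no pseudoconvexity.

\begin{thm}\label{tang}
Let $D \subset \C^n$ be a bounded domain with $C^\infty$-smooth boundary, and let
$X_1, \ldots, X_k$ be smooth real vector fields on $\C^n$ that are tangent to
$\pa D$. Then there is a constant $C$ such that
\[
|X_1 \cdots X_k \La| \leq C\, |\La| \quad \text{on } D.
\]
\end{thm}

\no The reason is that $-\La(p)$ is the minimum of a Dirichlet integral. The flows
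of the $X_j$ move the pole while preserving $D$, and they change that integral only
by a smooth perturbation of its coefficients which is independent of $p$.

The proof of Theorem \ref{main} occupies Sections 2--4. From potential theory it
uses the maximum principle, Green's formula, the Dirichlet principle, and the
classical fact that $H_p \in C^\infty(\ov D)$ for each fixed $p$. It uses no
estimate from \cite{LY}, \cite{BV} or \cite{B}. In particular, the results on
sequences of domains in \cite{B}*{Theorems 1.2 and 1.3} are not needed, and we do
not reprove them.

Several of the ideas are old. Pulling a Dirichlet problem back to a fixed domain in
order to differentiate it is the method of interior variations of Garabedian and
Schiffer \cite{GS}. Bounds under repeated differentiation along tangent fields are
known as conormal estimates. The reflection argument of Lemma \ref{size} is
standard; see for instance \cite{BDP}*{Appendix A}. The analogue of Theorem
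\ref{main} for the Bergman metric is due to Klembeck \cite{K}, and Kim and Yu
\cite{KY} proved it by scaling. Section 4 follows their scheme, and its use of
derivative bounds in rescaled charts is in the spirit of Cheng and Yau \cite{CY}.

\medskip

The same scaling determines the size of $ds^2$ near $\pa D$. Combined with known
theorems, this gives the two other geometric results of \cite{B}, which we deduce in
Sections 5 and 6.

\begin{thm}[Borah]\label{geod}
If $D$ is strongly pseudoconvex, then each nontrivial class in $\pi_1(D)$ contains a
closed geodesic of $ds^2$.
\end{thm}

\begin{thm}[Borah]\label{coh}
If $D$ is strongly pseudoconvex, then the space of square integrable harmonic
$(p,q)$-forms for $ds^2$ is zero when $p+q \neq n$ and infinite dimensional when
$p+q=n$.
\end{thm}

\section{Properties of $\La$}

\no Write $\de(z) = d(z, \pa D)$. Fix a smooth defining function $\psi$ for $D$ on
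$\C^n$ that equals twice the signed distance near $\pa D$. Thus near $\pa D$ we have
$|\nabla \psi| = 2$, and $-\psi = 2\de$ on the side of $D$. Constants denoted by $C$
may change from line to line, but never depend on the pole $p$.

\begin{lem}\label{size}
As $p \to \pa D$, we have
$-\La(p) = \big(2\de(p)\big)^{2-2n} \big(1 + O(\de(p))\big)$.
\end{lem}

\begin{proof}
Let $\de = \de(p)$ be small, let $q \in \pa D$ be the point closest to $p$, and put
$p^* = 2q - p$. Then $p^* \notin \ov D$, and $p - q = -\frac{\de}{2}\nabla\psi(q)$.
Let $x \in \pa D$. Since $\psi(x) = \psi(q) = 0$, Taylor's formula gives
$|(x-q) \cdot \nabla \psi(q)| \leq C|x-q|^2$. Moreover
$|x-q| \leq |x-p| + \de \leq 2|x-p|$. Therefore
\[
\big| |x-p^*|^2 - |x-p|^2 \big| = 4\, |(x-q) \cdot (p-q)| \leq C \de\, |x-p|^2 .
\]
It follows that $(1 - C\de)\Ga_{p^*} \leq H_p \leq (1 + C\de)\Ga_{p^*}$ on $\pa D$.
As $\Ga_{p^*}$ is harmonic near $\ov D$, the maximum principle gives the same
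inequalities in $D$. Evaluate them at $p$, where $\Ga_{p^*}(p) = (2\de)^{2-2n}$.
\end{proof}

Next we write $\La$ as an energy. Let $c_n = (2n-2)\sigma_{2n}$, where $\sigma_{2n}$
is the area of the unit sphere in $\R^{2n}$. Functions in the Sobolev space
$W^{1,2}_0(D)$ are extended by zero outside $D$.

\begin{lem}\label{energy}
Let $p \in D$, and let $f$ be a smooth real function on $\R^{2n}$ that equals
$\Ga_p$ outside $D$. Then
\[
-c_n \La(p) = \min_{\varphi \in W^{1,2}_0(D)} \int_{\R^{2n}} |\nabla (f+\varphi)|^2 .
\]
\end{lem}

\begin{proof}
By the Dirichlet principle, the minimum is attained when $f + \varphi = H_p$ in $D$.
Apply Green's formula in $D$ and in its exterior. There is no contribution from
infinity, since $\Ga_p |\nabla \Ga_p| = O(|x|^{3-4n})$ and $n \geq 2$. If
$\pa_{\mathbf n}$ is the outer normal derivative on $\pa D$, the minimum equals
\[
\int_{\pa D} \big( H_p\, \pa_{\mathbf n} H_p
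- \Ga_p\, \pa_{\mathbf n} \Ga_p \big) \, dS
= -\int_{\pa D} H_p\, \pa_{\mathbf n} G(\cdot, p) \, dS = c_n H_p(p).
\]
The first equality holds because $H_p = \Ga_p$ on $\pa D$, and the second is Green's
representation formula for the harmonic function $H_p$.
\end{proof}

\section{Estimates on the derivatives}

\no \textit{Proof of Theorem \ref{tang}.}
After multiplying by a cutoff function equal to $1$ near $\ov D$, we may assume that
the $X_j$ have compact support. For $t \in \R^k$ put
\[
F_t = \exp(t_k X_k) \circ \cdots \circ \exp(t_1 X_1).
\]
These diffeomorphisms of $\R^{2n}$ depend smoothly on $t$ and are the identity
outside a fixed compact set. Tangency gives $F_t(D) = D$. Also
\begin{equation}\label{flow}
X_1 \cdots X_k \La(p) = \frac{\pa^k}{\pa t_1 \cdots \pa t_k}
\La\big(F_t(p)\big) \Big|_{t=0}.
\end{equation}
By Lemma \ref{size}, it suffices to bound this by $C\de(p)^{2-2n}$.

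\medskip

\no \textit{Step 1: A formula for $\La(F_t(p))$.} Fix a smooth function $\chi$ on
$\R^{2n}$ with $\chi(x) = 0$ for $|x| \leq 1/2$ and $\chi(x) = 1$ for $|x| \geq 1$.
Given $p \in D$, set
\[
f_t(x) = \chi\Big(\frac{x-p}{\de(p)}\Big)\, |F_t(x) - F_t(p)|^{2-2n},
\qquad \xi_t = \nabla f_t .
\]
The function $f_t \circ F_t^{-1}$ is smooth and equals $\Ga_{F_t(p)}$ outside $D$.
Apply Lemma \ref{energy} to it and change variables by $F_t$. Since composition with
$F_t$ is a bijection of $W^{1,2}_0(D)$, we get
\begin{equation}\label{min}
-c_n \La\big(F_t(p)\big) = \min_{\eta \in V}\,
\big\langle A_t(\xi_t + \eta),\, \xi_t + \eta \big\rangle,
\qquad A_t = |\det F_t'|\, \big( (F_t')^{T} F_t' \big)^{-1}.
\end{equation}
Here $F_t'$ is the Jacobian matrix, $\langle \cdot, \cdot \rangle$ is the inner
product of $L^2 = L^2(\R^{2n}, \R^{2n})$, and
$V = \{\nabla \varphi : \varphi \in W^{1,2}_0(D)\}$. The subspace $V$ is closed in
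$L^2$ by Poincar\'e's inequality. Let $P : L^2 \to V$ be the orthogonal projection.

The matrix $A_t(x)$ is symmetric, positive definite and smooth in $(t,x)$. It is the
identity when $t=0$, and also when $x$ lies outside a fixed compact set. Hence
multiplication by $A_t$ is a bounded operator on $L^2$ that depends smoothly on $t$
in the operator norm. The operator $B_t = PA_t|_V$ on $V$ is the identity at $t=0$,
so for small $t$ it has an inverse that is also smooth in $t$. The minimiser in
\eqref{min} is determined by $PA_t(\xi_t + \eta) = 0$, that is,
$\eta = -B_t^{-1} P A_t \xi_t$. Consequently
\begin{equation}\label{quad}
-c_n \La\big(F_t(p)\big) = \langle S_t \xi_t, \xi_t \rangle,
\qquad S_t = A_t - A_t B_t^{-1} P A_t .
\end{equation}
The smooth family of bounded operators $S_t$ \emph{does not depend on $p$}.

\medskip

\no \textit{Step 2: The size of $\xi_t$.} Put $Y_t(x) = F_t(x) - F_t(p)$. For
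$|t| \leq 1$ and any multi-index $\al$, the maps $F_t^{-1}$ and $\pa_t^\al F_t$ have
uniformly bounded first derivatives in $x$. Thus
\[
|Y_t(x)| \geq C^{-1}|x-p|, \qquad |\pa_t^\al Y_t(x)| \leq C_\al |x-p|, \qquad
|\nabla_x \pa_t^\al Y_t(x)| \leq C_\al .
\]
By the chain rule, $\pa_t^\al |Y_t|^{2-2n}$ is a sum of terms, each consisting of a
derivative of $|y|^{2-2n}$ of some order $j$, evaluated at $y = Y_t$, times $j$
components of $t$-derivatives of $Y_t$. Each term is $O(|x-p|^{2-2n})$, and its
gradient in $x$ is $O(|x-p|^{1-2n})$. The gradient of the cutoff factor in $f_t$ is
$O(\de(p)^{-1})$ and is supported where $|x-p| \leq \de(p)$, so it is
$O(|x-p|^{-1})$. We conclude that
\[
|\pa_t^\al \xi_t(x)| \leq C_\al |x-p|^{1-2n},
\]
while $\xi_t(x) = 0$ for $|x-p| \leq \de(p)/2$. These bounds are independent of $t$
and square integrable on $\{|x-p| \geq \de(p)/2\}$. By dominated convergence,
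$t \mapsto \xi_t$ is a smooth map into $L^2$, and
\begin{equation}\label{xi}
\| \pa_t^\al \xi_t \|_{L^2}^2 \leq C_\al \int_{\de(p)/2}^\infty
r^{2-4n}\, r^{2n-1} \, dr \leq C_\al\, \de(p)^{2-2n}.
\end{equation}

\medskip

Now differentiate \eqref{quad} at $t=0$ by the Leibniz rule. The result is a finite
sum of terms
$\langle (\pa_t^\al S_t)\, \pa_t^\beta \xi_t, \pa_t^\gamma \xi_t \rangle$, and by
\eqref{xi} each is at most $C\de(p)^{2-2n}$ in absolute value. In view of
\eqref{flow}, the theorem is proved. \hfill $\square$

\medskip

We shall use the theorem in the following form. Set
\begin{equation}\label{defu}
u = \log(-\La) + (2n-2)\log(-\psi).
\end{equation}
Given $z_0 \in \pa D$, choose smooth functions $s = (s_1, \ldots, s_{2n-1})$ such
that $(s, \psi)$ is a real coordinate system near $z_0$, and put
$\tau = \log(-\psi)$. Then $(s,\tau)$ is a coordinate system on the part of $D$ near
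$z_0$.

\begin{cor}\label{ubdd}
The function $u$ tends to $0$ at $\pa D$. Each partial derivative of $u$, of any
order, with respect to the coordinates $(s,\tau)$ is bounded near $z_0$.
\end{cor}

\begin{proof}
The first assertion follows from Lemma \ref{size}. The coordinate fields
$\pa/\pa s_j$ and $\pa/\pa\tau = \psi\, \pa/\pa\psi$ are smooth in a full
neighbourhood of $z_0$ and are tangent to $\pa D = \{\psi = 0\}$. Multiply them by a
cutoff function equal to $1$ near $z_0$. Theorem \ref{tang} then shows that every
quotient $(\pa_{s,\tau}^\al \La)/\La$ is bounded near $z_0$. Each derivative of
$\log(-\La)$ of positive order is a polynomial in these quotients, and
$u = \log(-\La) + (2n-2)\tau$.
\end{proof}

\section{Holomorphic sectional curvature}

\no Let $z_\nu \in D$ converge to $z_0 \in \pa D$, and put
$\ep_\nu = -\psi(z_\nu)$. For large $\nu$, choose a unitary matrix $U_\nu$ whose
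last column is the unit vector $\frac12 \nabla\psi(z_\nu) \in \C^n$. Pass to a
subsequence along which $U_\nu$ converges, say to $U$. Writing
$w = (w', w_n) \in \C^{n-1} \times \C$, define complex affine maps
\[
T_\nu(w) = z_\nu + U_\nu\big(\sqrt{\ep_\nu}\, w',\, \ep_\nu w_n\big).
\]
The vectors $U(w',0)$ form the complex tangent space to $\pa D$ at $z_0$, so
\[
\psi\big(z_0 + U(w',0)\big) = 2\Re Q(w') + L(w') + O(|w'|^3),
\]
where $Q$ is a holomorphic quadratic form and $L$ is the Levi form at $z_0$. Put
\[
\rho(w) = 1 - 2\Re\big(w_n + Q(w')\big) - L(w'),
\]
and fix a closed ball $K$ centred at $0$ on which $\rho > 0$.

\begin{prop}\label{scale}
For large $\nu$ we have $T_\nu(K) \subset D$, and
\[
\phi_\nu := \log(-\La \circ T_\nu) + (2n-2)\log\ep_\nu \ \longrightarrow \
\phi := -(2n-2)\log\rho
\]
uniformly on $K$ together with all derivatives.
\end{prop}

\begin{proof}
By the choice of $U_\nu$, Taylor's formula reads
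\[
\psi(z_\nu + U_\nu w) = -\ep_\nu + 2\Re w_n + q_\nu(w) + E_\nu(w).
\]
Here the $q_\nu$ are real quadratic forms converging to a form $q$ with
$q(w',0) = 2\Re Q(w') + L(w')$. The remainders $E_\nu$ vanish to third order at $0$,
and their derivatives of each order are locally bounded uniformly in $\nu$. Hence
\[
\rho_\nu(w) := -\frac{\psi(T_\nu(w))}{\ep_\nu}
= 1 - 2\Re w_n - q_\nu\big(w', \sqrt{\ep_\nu}\, w_n\big)
- \frac{E_\nu(\sqrt{\ep_\nu}\, w', \ep_\nu w_n)}{\ep_\nu}.
\]
The last term and each of its derivatives is $O(\sqrt{\ep_\nu})$ on $K$. So
$\rho_\nu \to \rho$ in $C^\infty(K)$. In particular $\rho_\nu > 0$ on $K$ for large
$\nu$, which means that $T_\nu(K) \subset D$. By \eqref{defu},
\[
\phi_\nu = -(2n-2)\log\rho_\nu + u \circ T_\nu ,
\]
and it remains to show that $u \circ T_\nu \to 0$ in $C^\infty(K)$.

The sets $T_\nu(K)$ shrink to $z_0$. In the coordinates $(s,\tau)$, the map $T_\nu$
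has the components
\[
s \circ T_\nu \quad \text{and} \quad \tau \circ T_\nu = \log\ep_\nu + \log\rho_\nu .
\]
Their derivatives of each positive order are bounded on $K$ uniformly in $\nu$. By
Corollary \ref{ubdd} and the chain rule, the sequence $u \circ T_\nu$ is bounded in
$C^m(K)$ for every $m$. By the same corollary it tends to $0$ uniformly on $K$. The
Arzel\`a--Ascoli theorem now shows that it tends to $0$ in every $C^m(K)$.
\end{proof}

\no \textit{Proof of Theorem \ref{main}.}
It is enough to show that any sequences $z_\nu \to z_0$ in $D$ and $v_\nu \neq 0$ in
$\C^n$ have a subsequence along which $ds^2$ is positive definite at $z_\nu$ and
$R(z_\nu, v_\nu) \to -1/(n-1)$. Take the subsequence and the notation above.

We first identify the limit potential $\phi$. Strong pseudoconvexity gives
$L(w') = |Mw'|^2$ with $M$ an invertible matrix. Put
\[
\omega = w_n + Q(w'), \qquad \zeta = \frac{(Mw', \omega)}{1-\omega}.
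\]
Then $\zeta$ is a holomorphic coordinate system centred at $w=0$, and
$\rho = |1-\omega|^2 (1 - |\zeta|^2)$. Up to a pluriharmonic function, $\phi$ is
therefore the potential of the ball,
\[
-(2n-2)\log(1-|\zeta|^2)
= (2n-2)\big(|\zeta|^2 + \tfrac12 |\zeta|^4 + O(|\zeta|^6)\big).
\]
At $\zeta = 0$ its complex Hessian is $2n-2$ times the identity and its third
derivatives vanish. By \eqref{curv}, its holomorphic sectional curvature there along
any vector $a \neq 0$ is
\[
\frac{-2(2n-2)|a|^4}{(2n-2)^2 |a|^4} = -\frac{1}{n-1}.
\]

Since $T_\nu$ is biholomorphic, $\phi_\nu$ is a potential for $T_\nu^* ds^2$. By
Proposition \ref{scale}, the complex Hessian of $\phi_\nu$ at $0$ converges to that
of $\phi$. Hence $ds^2$ is positive definite at $z_\nu = T_\nu(0)$ for large $\nu$.
Moreover, $R(z_\nu, v_\nu)$ is the holomorphic sectional curvature of
$T_\nu^* ds^2$ at $0$ along the Euclidean unit vector proportional to
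$(T_\nu')^{-1} v_\nu$. As long as the complex Hessian is positive definite, the
expression \eqref{curv} is a continuous function of this unit vector and of the
derivatives of the potential up to order four. The unit sphere is compact, so
Proposition \ref{scale} gives $R(z_\nu, v_\nu) \to -1/(n-1)$. \hfill $\square$

\section{Existence of closed geodesics}

\no From now on $D$ is strongly pseudoconvex, so that $ds^2$ is a metric on all of
$D$ by \cite{LY}. Define a Hermitian metric $h$ on $D$ by
\[
h_z(v,v) = \frac{|v|^2}{-\psi(z)} + \frac{|\pa\psi_z(v)|^2}{\psi(z)^2}.
\]
The following comparison is known from \cite{BV}. Here it is read off from the
scaling.

\begin{prop}\label{comp}
There is a constant $C$ such that $C^{-1} h \leq ds^2 \leq C h$ on $D$. In
particular, $ds^2$ is complete.
\end{prop}

\begin{proof}
Otherwise there are points $z_\nu \to z_0 \in \pa D$, and nonzero vectors at
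$z_\nu$, on which the ratio of the two metrics tends to $0$ or to $\infty$. Pass to
the subsequence of Section 4. At $w=0$ we have
\[
T_\nu^* h(a,a) = |a'|^2 + (1+\ep_\nu)|a_n|^2, \qquad
T_\nu^* ds^2(a,a) \to (2n-2)\big(L(a') + |a_n|^2\big)
\]
uniformly for $|a|=1$, by Proposition \ref{scale}. Both limits are positive
definite, a contradiction. Finally, $h$ is complete because the $h$-length of a path
is at least half the variation of $\log(-\psi)$ along it.
\end{proof}

\no \textit{Proof of Theorem \ref{geod}.}
As in \cite{B}, we use the following theorem of Herbort \cite{Her}. Suppose that
each point of the closure of a bounded domain $\Omega \subset \R^m$ has a
neighbourhood whose intersection with $\Omega$ is simply connected. Suppose also that
$g$ is a complete Riemannian metric on $\Omega$ with
$\min_{|X|=1} g_x(X,X) \to \infty$ as $x \to \pa\Omega$. Then each nontrivial class
in $\pi_1(\Omega)$ contains a closed geodesic of $g$. For $D$ and $ds^2$, the first
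hypothesis holds because $\pa D$ is smooth, and the second follows from Proposition
\ref{comp}. \hfill $\square$

\section{$L^2$-cohomology of the $\La$-metric}

\no \textit{Proof of Theorem \ref{coh}.}
Donnelly and Fefferman \cite{DF} proved the statement of Theorem \ref{coh} with the
Bergman metric of $D$ in place of $ds^2$. The Bergman metric is comparable to $h$ on
$D$ \cite{Died}, and hence to $ds^2$ by Proposition \ref{comp}. For a complete
K\"ahler metric, the space of square integrable harmonic $(p,q)$-forms is isomorphic
to the reduced $L^2$-cohomology group
$\ker \ov\pa \big/ \ov{\operatorname{im} \ov\pa}$ in bidegree $(p,q)$. This group
does not change when the metric is replaced by a comparable one, because the $L^2$
norms of the two metrics are equivalent. So the harmonic spaces of $ds^2$ and of the
Bergman metric have the same dimension in each bidegree. \hfill $\square$

\begin{bibdiv}
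\begin{biblist}

\bib{BDP}{article}{
  author={Bartsch, T.},
  author={D'Aprile, T.},
  author={Pistoia, A.},
  title={Multi-bubble nodal solutions for slightly subcritical elliptic problems
  in domains with symmetries},
  date={2012},
  note={arXiv:1208.5892},
}

\bib{B}{article}{
  author={Borah, D.},
  title={Remarks on the metric induced by the Robin function II},
  date={2012},
  note={arXiv:1207.0371},
}

\bib{B3}{article}{
  author={Borah, D.},
  title={Remarks on the metric induced by the Robin function III},
  date={2014},
  note={arXiv:1408.4240},
}

\bib{BV}{article}{
  author={Borah, D.},
  author={Verma, K.},
  title={Remarks on the metric induced by the Robin function},
  journal={Indiana Univ. Math. J.},
  volume={60},
  date={2011},
  note={arXiv:1001.5101},
}

\bib{CY}{article}{
  author={Cheng, S.-Y.},
  author={Yau, S.-T.},
  title={On the existence of a complete K\"ahler metric on noncompact complex
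  manifolds and the regularity of Fefferman's equation},
  journal={Comm. Pure Appl. Math.},
  volume={33},
  date={1980},
  pages={507--544},
}

\bib{Died}{article}{
  author={Diederich, K.},
  title={Das Randverhalten der Bergmanschen Kernfunktion und Metrik in streng
  pseudo-konvexen Gebieten},
  journal={Math. Ann.},
  volume={187},
  date={1970},
  pages={9--36},
}

\bib{DF}{article}{
  author={Donnelly, H.},
  author={Fefferman, C.},
  title={$L^2$-cohomology and index theorem for the Bergman metric},
  journal={Ann. of Math. (2)},
  volume={118},
  date={1983},
  pages={593--618},
}

\bib{GS}{article}{
  author={Garabedian, P. R.},
  author={Schiffer, M.},
  title={Convexity of domain functionals},
  journal={J. Analyse Math.},
  volume={2},
  date={1953},
  pages={281--368},
}

\bib{Her}{article}{
  author={Herbort, G.},
  title={On the geodesics of the Bergman metric},
  journal={Math. Ann.},
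  volume={264},
  date={1983},
  pages={39--51},
}

\bib{KY}{article}{
  author={Kim, K.-T.},
  author={Yu, J.},
  title={Boundary behavior of the Bergman curvature in strictly pseudoconvex
  polyhedral domains},
  journal={Pacific J. Math.},
  volume={176},
  date={1996},
  pages={141--163},
}

\bib{K}{article}{
  author={Klembeck, P. F.},
  title={K\"ahler metrics of negative curvature, the Bergmann metric near the
  boundary, and the Kobayashi metric on smooth bounded strictly pseudoconvex sets},
  journal={Indiana Univ. Math. J.},
  volume={27},
  date={1978},
  pages={275--282},
}

\bib{LY}{article}{
  author={Levenberg, N.},
  author={Yamaguchi, H.},
  title={The metric induced by the Robin function},
  journal={Mem. Amer. Math. Soc.},
  volume={92},
  date={1991},
  number={448},
}

\bib{P}{article}{
  author={Pinchuk, S.},
  title={The scaling method and holomorphic mappings},
  journal={Proc. Sympos. Pure Math.},
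  volume={52, Part 1},
  date={1991},
  pages={151--161},
}

\bib{Y}{article}{
  author={Yamaguchi, H.},
  title={Variations of pseudoconvex domains over $\mathbf{C}^n$},
  journal={Michigan Math. J.},
  volume={36},
  date={1989},
  pages={415--457},
}

\end{biblist}
\end{bibdiv}

\end{document}
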